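\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{aside}[theorem]{Aside}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On Homological Equivalence and Zeta Functions\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

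\begin{abstract}
Deligne (1980) recovered the characteristic polynomials of Frobenius on the
cohomology of a variety as greatest common divisors of polynomials attached to
its hypersurface sections. We prove an integral form of his theorem. It implies
that, for all smooth projective varieties over finite fields and all $l\neq p$,
the vanishing of an $l$-adic cycle class and the semisimplicity of Frobenius
are equivalent to explicit congruences for zeta functions. We deduce that
$l$-adic homological equivalence is the coarsest of the equivalence relations
defined by Weil cohomology theories that are integral at $l$.
\end{abstract}

\tableofcontents

\bigskip
Let $X$ be a smooth projective variety over $\F_q$, with Frobenius element
$\pi$. Counting points determines the eigenvalues of $\pi$ on $H^i(X,\Q_l)$. The
Tate and standard conjectures concern finer information: the dimensions of the
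eigenspaces, and the kernel of the cycle class map. Neither is known to be
independent of $l$. This is why Milne (2019), following Clozel (1999), obtains
the equality of homological and numerical equivalence only for a set of primes.
We show that the finer information is also determined by counting points,
provided that one counts them on the hypersurface sections of suitable varieties.

Suppose that $\dim X=n+1\geq2$, and let $P_i(X,t)=\det(t-\pi\mid H^i(X,\Q_l))$.
For a polynomial $Q=\prod(t-\beta)$, put $Q^{(r)}=\prod(t-\beta^r)$. Call a
divisor class $L$ \emph{sufficiently ample} if it is a sum of three very ample
classes. By a \emph{section} of $(X,L)$ we mean a smooth member $Y$ of $|L|$ over
some field $\F_{q^r}$; we write $r=r(Y)$. The quotient
\[
P_Y(t)=P_n(Y,t)/P_n(X,t)^{(r)}
\]
lies in $\Z[t]$. It can be read off from the zeta functions of $X$ and $Y$.

Let $l\neq p$. By the hard Lefschetz theorem, the group
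\[
C(L)=\Coker\bigl(L\colon H^n(X,\Z_l)\to H^{n+2}(X,\Z_l(1))\bigr)
\]
is finite. Let $\tau$ be the order of the torsion subgroup of $H^{n+2}(X,\Z_l)$.
Let $O$ be the ring of integers in a finite extension of $\Q_l$, and $v$ its
normalized valuation.

\begin{theorem}\label{t1}
Assume that $p$ is odd or that $n$ is odd, and let $L$ be sufficiently ample.
For every $\alpha\in O^\times$,
\[
0\ \leq\ \min_Y v\bigl(P_Y(\alpha^{r(Y)})\bigr)
-\len_O\frac{C(L)\otimes O}{(\pi-\alpha)(C(L)\otimes O)}\ \leq\ v(\tau),
\]
where $Y$ runs over the sections of $(X,L)$. In particular, the minimum equals
the length when $H^{n+2}(X,\Z_l)$ is torsion-free.
\end{theorem}

The error term does not depend on $L$, and so we may let $L$ vary $l$-adically.
Letting it tend to $0$ gives the following statement (see Theorem \ref{mult}).

\begin{corollary}\label{c1}
Assume that $p$ is odd or that $n$ is odd, and let $H$ be sufficiently ample.
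Then $\pi$ acts semisimply on $H^n(X,\Q_l)$ for all $l\neq p$ if and only if
\[
P_Y(\alpha^{r(Y)})/m^{a}
\]
is an algebraic integer whenever $\alpha$ is a root of $P_n(X,t)$ of multiplicity
$a$, the integer $m\geq1$ is prime to $p$, and $Y$ is a section of $(X,mH)$.
\end{corollary}

Letting $L$ tend to a class that need not be ample, we reach algebraic cycles of
any codimension. Here there is no restriction on $p$.

\begin{theorem}\label{t2}
Let $Z$ be an algebraic cycle of positive codimension on a variety over $\F_q$.
There are a variety $X$ over $\F_q$, divisor classes $D$ and $H$ on $X$, and a
monic polynomial $Q\in\Z[t]$, constructed from $Z$ without reference to $l$, such
that the following are equivalent for every $l\neq p$:
\begin{enumerate}
\item[(a)] the $l$-adic cohomology class of $Z$ is zero;
\item[(b)] for every $k\geq1$ and every section $Y$ of $(X,D+l^kH)$, the
polynomial $Q^{(r(Y))}$ divides $P_Y$ modulo $l^k$.
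\end{enumerate}
\end{theorem}

The variety $X$ is an explicit tower of projective bundles (Proposition
\ref{construct}). The implication from (a) to (b) uses very little about
$l$-adic cohomology. It holds for every Weil cohomology theory that is
\emph{integral at $l$}: one that carries self-dual lattices, satisfying the weak
Lefschetz theorem, over a valuation ring in which $l$ is not a unit (Definition
\ref{integral}).

\begin{theorem}\label{t3}
Let $\HH$ be a Weil cohomology theory that is integral at $l\neq p$, and let $T$
be a variety over $\F_q$. An algebraic cycle on $T$ whose class in $\HH$ is zero
has zero $l$-adic class. Consequently:
\begin{enumerate}
\item[(a)] if homological and numerical equivalence agree on $T$ for $\HH$, then
they agree for $l$-adic cohomology;
\item[(b)] if $\pi$ acts semisimply on $\HH^*(T)$, then it acts semisimply on
$H^*(T,\Q_l)$.
\end{enumerate}
\end{theorem}

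No comparison map between the two theories is assumed.

\begin{aside}
Theorem \ref{t1} refines the ``th\'eor\`eme du pgcd'' (Deligne 1980, 4.5.1).
Katz and Messing (1974) used that theorem to compare characteristic polynomials
in different cohomology theories, and Theorem \ref{t3} follows their plan, with
cycle classes in place of characteristic polynomials. Gabber (1983) used it to
prove that $H^*(X,\Z_l)$ is torsion-free for almost all $l$. The principle behind
the left inequality in Theorem \ref{t1}, that finite constant pieces of the
cohomology of the sections force congruences, is already in his work. Our
contribution is the right inequality, with its uniformity in $L$, and the
applications. The combination of integral monodromy with the Chebotarev theorem
appears in Schoen 1998, and the projective bundle calculation in Proposition
\ref{construct} goes back to Bloch and Gieseker 1971. For a different use of
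hypersurface sections in questions of independence of $l$, see Katz 1994.
\end{aside}

\begin{aside}
For abelian varieties over finite fields, the Tate and standard conjectures now
follow from the Hodge conjecture for CM abelian varieties (OpenAI 2026; see Milne
2026). For general varieties they are open, and this article falls short of
proving them. It shows that semisimplicity, and the equality of homological and
numerical equivalence, are equivalent to congruences between integers defined by
counting points. We have not been able to prove these congruences in general.
\end{aside}

\subsection*{Notation and Conventions}

Varieties are smooth, projective, and geometrically connected. We fix an
algebraic closure $\F$ of $\F_q$, of characteristic $p$, and $l$ is a prime other
than $p$. Cohomology is that of the variety over $\F$. Cycles and their classes
have rational coefficients. When Frobenius plays no role, we fix an isomorphism
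$\Z_l(1)\simeq\Z_l$ and omit Tate twists. A divisor class and its cohomology class
are denoted by the same letter.

We let $\lambda$ be a prime element of $O$, and $M_O=M\otimes_{\Z_l}O$. The kernel
of an endomorphism $u$ of $M$ is denoted by $M[u]$. If $M$ has finite length, then
$M[u]$ and $M/uM$ have the same length. We use freely the Riemann hypothesis and
the hard Lefschetz theorem for $\Q_l$-cohomology (Deligne 1974; 1980, 4.1.1).

\section{The vanishing lattice}

In this section, $X$ has dimension $n+1\geq2$ and $L$ is sufficiently ample.

\subsection{Hypersurface sections}

Let $i\colon Y\to X$ be a section, and let $\Lambda$ be $\Z/l^k$ or $\Z_l$. As
$X\smallsetminus Y$ is smooth and affine, its cohomology with coefficients in
$\Lambda$ vanishes above degree $n+1$, and its cohomology with compact support
vanishes below degree $n+1$. In particular, $H_c^{n+1}(X\smallsetminus Y,\Z_l)$ is
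torsion-free. It follows that
\[
i^*\colon H^n(X,\Z_l)\to H^n(Y,\Z_l)
\]
is injective with torsion-free cokernel, and that the Gysin map fits into an
exact sequence
\begin{equation}\label{gysin}
0\to E\to H^n(Y,\Z_l)\xrightarrow{\ i_*\ }H^{n+2}(X,\Z_l(1))\to0 .
\end{equation}
The \emph{vanishing lattice} $V$ is the image of $E$ in $H^n(Y,\Q_l)$. Since
$i_*i^*=L$, the hard Lefschetz theorem gives an orthogonal decomposition
\[
H^n(Y,\Q_l)=i^*H^n(X,\Q_l)\oplus(V\otimes\Q_l).
\]
Thus the cup product pairing $\langle\ ,\ \rangle$ is nondegenerate on
$V\otimes\Q_l$, and $P_Y$ is the characteristic polynomial of the Frobenius
element $\pi_Y$ on $V$. We let $V^\vee\supset V$ denote the dual lattice in
$V\otimes\Q_l$.

Let $U\subset|L|$ be the open subscheme of smooth members. The modules $V$ and
$V^\vee$ are the stalks at $Y$ of lisse sheaves on $U$, and so $\pi_1(U)$ acts on
them. It acts on $C(L)$ through $\mathrm{Gal}(\F/\F_q)$.

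\begin{lemma}\label{disc}
There is a $\pi_1(U)$-equivariant injection $C(L)\to V^\vee/V$ whose cokernel has
order dividing $\tau$.
\end{lemma}

\begin{proof}
Orthogonal projection defines an equivariant map
$\rho\colon H^n(Y,\Z_l)\to V^\vee$. Apply $\mathrm{Hom}(-,\Z_l)$ to (\ref{gysin}).
By Poincar\'e duality, the result is an exact sequence
\[
0\to H^n(X,\Z_l)/\mathrm{tors}\xrightarrow{\ i^*\ }H^n(Y,\Z_l)/\mathrm{tors}
\xrightarrow{\ \rho\ }V^\vee\to\mathrm{Ext}^1(H^{n+2}(X,\Z_l),\Z_l).
\]
The last group has order $\tau$. The torsion in $H^n(Y,\Z_l)$ lies in the image of
$i^*$, and so $\Ker\rho=i^*H^n(X,\Z_l)$. As $\rho(E)=V$, the map $\rho$ induces an
injection
\[
H^n(Y,\Z_l)/(E+i^*H^n(X,\Z_l))\to V^\vee/V
\]
with the same cokernel as $\rho$. The map $i_*$ identifies its source with $C(L)$.
\end{proof}

\subsection{Lefschetz pencils}

We now work over $\F$, and we assume that $p$ is odd or that $n$ is odd.

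By multiplying global sections of three very ample line bundles, we see that
$H^0(X,L)$ maps onto the $2$-jets at any point, and onto the pairs of $1$-jets at
any two distinct points. A count of dimensions then shows that the members of
$|L|$ having two singular points, or a singular point that is not an ordinary
double point, form a set of codimension at least $2$. Therefore a general line in
$|L|$ is a Lefschetz pencil.

Fix such a pencil $f\colon\tilde X\to\PP^1$, with smooth base locus $B$, set of
critical values $S$, and a smooth fibre $Y$. Each $s\in S$, together with a path to
the base point, determines a vanishing cycle $\pm\delta\in H^n(Y,\Z_l)$. Let
$\Delta$ be the set of all of these. We need the following facts (SGA 7, XV and
XVIII; Deligne 1974, \S\S4--5; Deligne 1980, 4.2--4.3).

\begin{enumerate}
\item[(L1)] Specialization identifies $H^n(Y_s,\Lambda)$ with the submodule
$\delta^\perp$ of $H^n(Y,\Lambda)$.
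\item[(L2)] The image of the inertia group at $s$, acting on $H^n(Y,\Lambda)$, is
topologically generated by a map
$T_\delta\colon x\mapsto x+c_\delta\langle x,\delta\rangle\delta$ with
$c_\delta\in\Z_l^\times$.
\item[(L3)] In $H^n(Y,\Q_l)$, the vanishing cycles are conjugate up to sign under
the monodromy group of the pencil.
\end{enumerate}
As $\PP^1$ is simply connected, the $T_\delta$ for $\delta\in\Delta$ topologically
generate the monodromy group.

The next lemma is classical (cf.\ Deligne 1980, 4.3). We include a proof because
it is essential for us that it hold integrally.

\begin{lemma}\label{span}
The set $\Delta$ spans $E$ over $\Z_l$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z/l^k$, and take cohomology with coefficients in $\Lambda$. We first
show that $\Delta^\perp=i^*H^n(X)$. One inclusion follows from (L1).

Conversely, let $x\in\Delta^\perp$. By (L2), $x$ is fixed by monodromy, and by (L1)
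it extends to a global section of $R^nf_*\Lambda$. Choose a second smooth fibre
$Y_\infty$, and let $X^\circ=f^{-1}(\A^1)$ be its complement in $\tilde X$. As
$\A^1$ has cohomological dimension $1$, the Leray spectral sequence shows that $x$
extends to $H^n(X^\circ)$. It therefore suffices to prove that
$H^n(X)\to H^n(X^\circ)$ is surjective.

The inverse image of the divisor $Y_\infty\subset X$ in $X^\circ$ is the smooth
divisor $B\times\A^1$, and the two complements are isomorphic. Hence we have a map
of Gysin sequences
\[
\begin{array}{ccccccc}
H^{n-2}(Y_\infty)&\to&H^n(X)&\to&H^n(X\smallsetminus Y_\infty)&\to&H^{n-1}(Y_\infty)\\
\downarrow&&\downarrow&&\|&&\downarrow\\
H^{n-2}(B)&\to&H^n(X^\circ)&\to&H^n(X\smallsetminus Y_\infty)&\to&H^{n-1}(B).
\end{array}
\]
By the weak Lefschetz theorem for $B\subset Y_\infty$, the first vertical map is
bijective and the last is injective. Therefore the second is surjective.

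Poincar\'e duality over $\Lambda$ now shows that the span of $\Delta$ in $H^n(Y)$ is
the annihilator of $i^*H^n(X)$, which is the kernel of $i_*$. The module $E$ is the
inverse limit of these kernels. Thus the $\Z_l$-span of $\Delta$ is contained in $E$
and is dense in it. It is also closed.
\end{proof}

\section{Determinants on a vanishing lattice}

This section is linear algebra. Let $V$ be a free $\Z_l$-module of finite rank with
a symmetric or alternating form $V\times V\to\Z_l$ that is nondegenerate over
$\Q_l$. Let $\Delta=-\Delta$ be a subset that spans $V$. Suppose given, for each
$\delta\in\Delta$, an isometry
\[
T_\delta(x)=x+c_\delta\langle x,\delta\rangle\delta,\qquad c_\delta\in\Z_l^\times,
\]
and let $\Gamma$ be the closed group that they generate. We assume that $\Gamma$
preserves $\Delta$ and acts transitively on $\Delta/\pm1$.

Put $A=V^\vee/V$. Since $(T_\delta-1)V^\vee\subset V$, the group $\Gamma$ acts
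trivially on $A$. We make no assumption on the form modulo $l$, and we do not need
to determine $\Gamma$. This is the source of the uniformity in Theorem \ref{t1}.

\begin{lemma}\label{two}
Let $f_1$ and $f_2$ be nonzero linear forms on the $O/\lambda$-vector space
$V_O/\lambda V_O$. There exists a $\delta\in\Delta$ such that
$f_1(\delta)f_2(\delta)\neq0$.
\end{lemma}

\begin{proof}
The set $\Delta_1=\{\delta\in\Delta\mid f_1(\delta)\neq0\}$ is nonempty. Let $W$ be
its span in $V_O/\lambda V_O$. Let $\delta\in\Delta_1$ and $\varepsilon\in\Delta$;
then $T_\varepsilon\delta$ differs from $\delta$ by a multiple of $\varepsilon$. If
$f_1(\varepsilon)\neq0$, then $\varepsilon\in\Delta_1$. If $f_1(\varepsilon)=0$, then
$T_\varepsilon\delta\in\Delta_1$. In both cases, $T_\varepsilon\delta$ lies in $W$.

Thus $W$ is stable under $\Gamma$. By transitivity it contains the image of
$\Delta$, and so it is the whole space. Hence $f_2$ does not vanish on $\Delta_1$.
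\end{proof}

\begin{proposition}\label{det}
Let $F$ be an automorphism of $V\otimes\Q_l$ such that $FV=V$ and
$FV^\vee=V^\vee$, and let $\alpha\in O$. Then
\[
\min_{g\in\Gamma}v\bigl(\det(\alpha-gF)\bigr)=\len_OA_O[\alpha-F].
\]
\end{proposition}

\begin{proof}
Let $\varphi_g=\alpha-gF$, and consider the lattice
\[
M=\{x\in V_O^\vee\mid(\alpha-F)x\in V_O\}.
\]
It contains $V_O$, and $M/V_O=A_O[\alpha-F]$. Because $\Gamma$ acts trivially on $A$,
we get the same lattice if we replace $F$ with $gF$. In particular,
$\varphi_g(M)\subset V_O$, and so
\[
v(\det\varphi_g)=\len(M/\varphi_gM)=\len(M/V_O)+\len(V_O/\varphi_gM),
\]
where infinite values are allowed. It remains to find a $g$ for which the map
\[
\bar\varphi_g\colon M/\lambda M\to V_O/\lambda V_O
\]
is bijective. The two spaces have the same dimension.

Choose $g$ so that $\bar\varphi_g$ has the greatest possible rank, and suppose that
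it is not bijective. There is then a nonzero linear form $f_1$ vanishing on its
image, and an $x\in M\smallsetminus\lambda M$ with $\varphi_g(x)\in\lambda V_O$.

We claim that $x\notin\lambda V_O^\vee$. Indeed, if $x=\lambda y$ with
$y\in V_O^\vee$, then $\varphi_g(y)\in V_O$, and so $y\in M$, contrary to the choice
of $x$. As $gF$ is an automorphism of $V_O^\vee$, it follows that
$f_2=\langle gFx,\,\cdot\,\rangle$ is a nonzero linear form on $V_O/\lambda V_O$.

Choose $\delta$ as in Lemma \ref{two}. For all $y\in M$,
\[
\varphi_{T_\delta g}(y)=\varphi_g(y)-c_\delta\langle gFy,\delta\rangle\delta .
\]
On taking $y=x$, we see that the image of $\bar\varphi_{T_\delta g}$ contains the
class of $\delta$. The formula then shows that it also contains the image of
$\bar\varphi_g$. But $f_1(\delta)\neq0$, and so the class of $\delta$ is not in the
image of $\bar\varphi_g$. This contradicts the choice of $g$.
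\end{proof}

\section{Proof of Theorem \ref{t1}}

Write $C=C(L)$, and let $c$ be the length of $C_O[\alpha-\pi]$. This is the length
that occurs in the theorem.

Let $Y$ be a section, and let $r=r(Y)$. The valuation of
$P_Y(\alpha^r)=\det(\alpha^r-\pi_Y\mid V_O)$ is the length of the kernel of
$\alpha^r-\pi_Y$ on $V_O\otimes\Q_l/\Z_l$. By Lemma \ref{disc}, this kernel contains
$C_O[\alpha^r-\pi^r]$, which contains $C_O[\alpha-\pi]$. Hence
$v(P_Y(\alpha^r))\geq c$.

For the other inequality, choose a Lefschetz pencil as in \S1, and use one of its
smooth fibres as the base point of $U$. By (L2), (L3), and Lemma \ref{span}, the
vanishing lattice and the image of $\Delta$ in it satisfy the hypotheses of \S2. The
group $\Gamma$ is contained in the image of $\pi_1(U_\F)$. Let $F\in\pi_1(U)$ map to
the geometric Frobenius element of $\mathrm{Gal}(\F/\F_q)$; it acts on $C$ as $\pi$.
By Proposition \ref{det} and Lemma \ref{disc}, there is a $g\in\Gamma$ such that
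\begin{equation}\label{bound}
v(\det(\alpha-gF))=\len_O(V^\vee/V)_O[\alpha-F]\leq c+v(\tau).
\end{equation}

Choose $N$ with $v(l^N)>c+v(\tau)$. Let $G_0\subset G$ be the images of
$\pi_1(U_\F)$ and $\pi_1(U)$ in $\mathrm{GL}(V/l^NV)$. The Chebotarev theorem says
that, for all sufficiently large $r$, every element of the coset $G_0F^r$ is
conjugate in $G$ to the Frobenius element of a point of $U(\F_{q^r})$ (Katz and
Sarnak 1999, 9.7). Take such an $r$ congruent to $1$ modulo the orders of $G$ and
of $(O/l^N)^\times$. Then $G_0F^r=G_0F$ and $\alpha^r\equiv\alpha$ modulo $l^N$.
Therefore there is a section $Y$ over $\F_{q^r}$ with
\[
P_Y(\alpha^r)\equiv\det(\alpha-gF)\pmod{l^N}.
\]
By (\ref{bound}), $v(P_Y(\alpha^r))\leq c+v(\tau)$. This proves Theorem \ref{t1}.

\medskip
We can now recover the dimensions of the eigenspaces of Frobenius.

\begin{theorem}\label{mult}
Assume that $p$ is odd or that $n$ is odd, and let $H$ be sufficiently ample. Let
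$\alpha\in O^\times$, and let $d$ be the dimension of the kernel of $\pi-\alpha$ on
$H^n(X,\Q_l)\otimes O$. There is a constant $b$ such that, for all $m\geq1$,
\[
d\,v(m)\ \leq\ \min_Yv\bigl(P_Y(\alpha^{r(Y)})\bigr)\ \leq\ d\,v(m)+b,
\]
where $Y$ runs over the sections of $(X,mH)$.
\end{theorem}

\begin{proof}
Let $M$ be the cokernel of $\pi-\alpha$ on $H^{n+2}(X,\Z_l(1))_O$, and let $M'$ be
the image of $H\cdot H^n(X,\Z_l)_O$ in $M$. By the hard Lefschetz theorem, $M$ has
rank $d$ and $M'$ has finite index in it. The cokernel of $\pi-\alpha$ on $C(mH)_O$ is
$M/mM'$. Its length is at least $d\,v(m)$, and at most
\[
d\,v(m)+\len(M/M')+\len(M'_{\mathrm{tors}}).
\]
Now apply Theorem \ref{t1}.
\end{proof}

To deduce Corollary \ref{c1}, let $\alpha$ be a root of $P_n(X,t)$ of multiplicity
$a$. It is an algebraic integer, and it is a unit away from $p$. If $\pi$ is
semisimple for all $l\neq p$, then $d=a$ at every finite prime of $\Q(\alpha)$ not
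dividing $p$. The first inequality shows that $P_Y(\alpha^{r(Y)})/m^a$ is integral at
these primes, and it is integral at the primes above $p$ because $p\nmid m$.
Conversely, if these numbers are integral, then the second inequality, with $m=l^k$
and $k\to\infty$, gives $d\geq a$ at every prime above $l$. As this holds for all
$\alpha$, the action of $\pi$ is semisimple.

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

\begin{definition}\label{integral}
Let $\HH$ be a Weil cohomology theory for varieties over $\F$ (Kleiman 1968), with
coefficient field $K$ of characteristic zero. We say that $\HH$ is \emph{integral at
$l$} if there are a valuation ring $R$ of $K$ in which $l$ is not a unit and, for each
variety $X$, a graded $R$-subalgebra $\HH^*(X)_R$ of $\HH^*(X)$, finitely generated
as an $R$-module and spanning $\HH^*(X)$, such that:
\begin{enumerate}
\item[(a)] these subalgebras contain the classes of line bundles and are preserved by
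pull-back;
\item[(b)] the Poincar\'e pairing on $\HH^*(X)_R$ takes values in $R$ and is perfect;
\item[(c)] if $Y$ is a smooth very ample divisor on $X$ and $\dim Y=n\geq1$, then
$\HH^j(X)\to\HH^j(Y)$ is bijective for $j<n$, and $\HH^n(X)_R\to\HH^n(Y)_R$ is an
isomorphism onto a direct summand.
\end{enumerate}
\end{definition}

By \S1, $l$-adic cohomology is integral at $l$, with the lattices
$H^*(X,\Z_l)/\mathrm{tors}$. For any Weil cohomology theory satisfying the weak
Lefschetz theorem, the characteristic polynomial of $\pi$ on $\HH^j(X)$ is $P_j(X,t)$
(Katz and Messing 1974, Theorem 1). In particular, this is so for theories that are
integral at $l$. Recall also that a finitely generated torsion-free module over a
valuation ring is free.

Let $X$ be a variety of dimension $n+1\geq2$ over $\F_q$, and let $D$ be any divisor
class on it. Choose a class $H$ such that $H$ and $D+H$ are sufficiently ample; then
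$D+mH$ is sufficiently ample for all $m\geq1$. Define
\[
\Phi_\HH(t)=\det\bigl(t-\pi\mid\Ker(D\colon\HH^n(X)\to\HH^{n+2}(X))\bigr).
\]
For $l$-adic cohomology, we write $\Phi_l$.

\begin{proposition}\label{easy}
Let $\HH$ be integral at $l$, and let $m=l^k$ with $k\geq1$. For every section $Y$ of
$(X,D+mH)$, the polynomial $\Phi_\HH^{(r(Y))}$ divides $P_Y$ in $(R/mR)[t]$.
\end{proposition}

\begin{proof}
Let $r=r(Y)$, and consider the $\pi_Y$-stable lattices
\[
N_0=\Ker(D\mid\HH^n(X)_R)\ \subset\ N=\HH^n(X)_R\ \subset\ M=\HH^n(Y)_R .
\]
Each is a direct summand of the next. As the pairing on $M$ is perfect, there is a
split exact sequence of free $R$-modules
\begin{equation}\label{perp}
0\to N^\perp\to M\to\mathrm{Hom}(N,R)\to0 .
\end{equation}
The eigenvalues of $\pi_Y$ on the quotient $M/N^\perp$ are the numbers
$(q^n/\beta)^r$, where $\beta$ runs over the roots of $P_n(X,t)$. Since $q^n/\beta$ is
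the complex conjugate of $\beta$, these are the roots of $P_n(X,t)^{(r)}$. Hence the
characteristic polynomial of $\pi_Y$ on $N^\perp$ is $P_Y$.

For $x\in N_0$ and $y\in N$,
\[
\langle x,y\rangle_Y=\int_X(D+mH)xy=m\int_XHxy\in mR .
\]
On reducing (\ref{perp}) modulo $m$, we find that $N_0/mN_0$ is contained in
$N^\perp/mN^\perp$. It is a direct summand of $M/mM$, and hence of
$N^\perp/mN^\perp$. The quotient is free because $R/mR$ is local. As $\pi_Y$ has
characteristic polynomial $\Phi_\HH^{(r)}$ on $N_0$, the statement follows.
\end{proof}

For $l$-adic cohomology, Theorem \ref{t1} supplies a converse.

\begin{proposition}\label{hard}
Assume that $p$ is odd or that $n$ is odd. Let $Q\in\Z[t]$ be monic, with $Q(0)$ prime
to $l$. Suppose that, for infinitely many $k$, the polynomial $Q^{(r(Y))}$ divides
$P_Y$ modulo $l^k$ for every section $Y$ of $(X,D+l^kH)$. Then $Q$ divides $\Phi_l$.
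\end{proposition}

\begin{proof}
Let $N$ be the cokernel of $D\colon H^n(X,\Z_l)\to H^{n+2}(X,\Z_l(1))$, and let
$\tau'$ be the order of its torsion subgroup. The source and target of $D$ have the
same characteristic polynomial, and so $\pi$ has characteristic polynomial $\Phi_l$ on
$N\otimes\Q_l$.

Choose $O$ to contain the roots of $Q$; they are units. Let $\alpha\in O^\times$ be a
root of neither $Q$ nor $P_n(X,t)$. The cokernel of $\pi-\alpha$ on
$H^{n+2}(X,\Z_l(1))_O$ is then finite. Take one of the given $k$, so large that $l^k$
kills this cokernel and is divisible by $Q(\alpha)$. By the first condition,
$\pi-\alpha$ has the same cokernel on $C(D+l^kH)_O$ as on $N_O$. The length of this
cokernel is at most $v(\Phi_l(\alpha))+v(\tau')$.

Let $Y$ be a section of $(X,D+l^kH)$, and let $r=r(Y)$. By hypothesis,
$P_Y(\alpha^r)$ lies in the ideal generated by $l^k$ and
\[
Q^{(r)}(\alpha^r)=\prod_{Q(\beta)=0}(\alpha^r-\beta^r).
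\]
Both generators are divisible by $Q(\alpha)$. Therefore Theorem \ref{t1} gives
\[
v(Q(\alpha))\leq v(\Phi_l(\alpha))+v(\tau\tau').
\]
The last term does not depend on $\alpha$. On letting $\alpha$ tend to a root $\beta$
of $Q$, we see that the multiplicity of $\beta$ in $Q$ is at most its multiplicity in
$\Phi_l$.
\end{proof}

It remains to express the vanishing of a cycle class in terms of the kernel of
multiplication by a single divisor.

\begin{proposition}\label{construct}
Let $Z$ be an algebraic cycle of positive codimension on a variety $T$ of positive
dimension over $\F_q$. There are a variety $X$ over $\F_q$ of even dimension, a
divisor class $D$ on $X$, and a monic $Q\in\Z[t]$ with $\pm Q(0)$ a power of $p$, having
the following property. For every Weil cohomology theory $\HH$ satisfying the weak
Lefschetz theorem, $\Phi_\HH$ divides $Q$, and $\Phi_\HH=Q$ if and only if the class of
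$Z$ in $\HH$ is zero.
\end{proposition}

\begin{proof}
The Chern character $K_0(T)_\Q\to CH^*(T)_\Q$ is bijective (Fulton 1984, 15.2.16).
After replacing $Z$ with a nonzero multiple, we may therefore write
\[
Z=\ch(\mathcal F)-\ch(\mathcal G)
\]
with $\mathcal F$ and $\mathcal G$ vector bundles of the same rank $e\geq2$. By Newton's
identities, the class of $Z$ in $\HH$ is zero if and only if
$c_j(\mathcal F)=c_j(\mathcal G)$ in $\HH^*(T)$ for all $j$.

Let $W_0$ be the bundle of lines in $\mathcal F$, let $\eta=c_1(\mathcal O(1))$, and let
$\mathcal E=\mathcal G\otimes\mathcal O(1)$ on $W_0$. Since
$\sum_jc_j(\mathcal F)\eta^{e-j}=0$,
\[
c_e(\mathcal E)=\sum_{j=1}^e\bigl(c_j(\mathcal G)-c_j(\mathcal F)\bigr)\eta^{e-j}.
\]
The classes $1,\eta,\ldots,\eta^{e-1}$ form a basis of $\HH^*(W_0)$ over $\HH^*(T)$.
Hence the class of $Z$ is zero if and only if that of $c_e(\mathcal E)$ is zero.

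Let $s=\dim T-1$, choose an elliptic curve $J$ over $\F_q$, and put
$W=W_0\times\PP^s\times J$. Let $X$ be the bundle of lines in the pull-back of
$\mathcal E$ to $W$, and let $D=c_1(\mathcal O_X(1))$. Then $\dim X=2s+2e$, and so
\[
n=(2s+1)+2(e-1).
\]
An element of $\HH^n(X)$ can be written uniquely as $x=\sum_{j=0}^{e-1}x_jD^j$ with
$x_j\in\HH^{n-2j}(W)$. From the relation $\sum_jc_j(\mathcal E)D^{e-j}=0$, we find that
$Dx=0$ if and only if
\[
c_e(\mathcal E)x_{e-1}=0\quad\text{and}\quad
x_{j-1}=c_{e-j}(\mathcal E)x_{e-1}\quad(1\leq j\leq e-1).
\]
Thus $x\mapsto x_{e-1}$ is an isomorphism from the kernel of $D$ onto the kernel of
\begin{equation}\label{ce}
c_e(\mathcal E)\colon\HH^{2s+1}(W)\to\HH^{2s+1+2e}(W),
\end{equation}
and it carries $\pi$ to $q^{e-1}\pi$.

Let $Q$ be the characteristic polynomial of $q^{e-1}\pi$ on $\HH^{2s+1}(W)$. It is
obtained from $P_{2s+1}(W,t)$ by scaling the roots, and so it does not depend on $\HH$.
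We have shown that $\Phi_\HH$ divides $Q$, with equality if and only if the map
(\ref{ce}) is zero. If the class of $c_e(\mathcal E)$ is zero, then so is the map. If it
is not, then the K\"unneth formula shows that the map does not kill the nonzero space
$\HH^0(W_0)\otimes\HH^{2s}(\PP^s)\otimes\HH^1(J)$.
\end{proof}

Take $X$, $D$, and $Q$ as in Proposition \ref{construct}, and choose $H$ as above. Note
that $n$ is odd. If the $l$-adic class of $Z$ is zero, then $\Phi_l=Q$, and Proposition
\ref{easy} gives statement (b) of Theorem \ref{t2}. Conversely, if (b) holds, then $Q$
divides $\Phi_l$ by Proposition \ref{hard}. Hence $\Phi_l=Q$, and the class of $Z$ is
zero. This proves Theorem \ref{t2}.

Now let $\HH$ be integral at $l$, and suppose that the class of $Z$ in $\HH$ is zero. We
may assume that $Z$ has positive codimension. Then $\Phi_\HH=Q$. Let $Y$ be a section of
$(X,D+l^kH)$. The remainder of $P_Y$ on division by $Q^{(r(Y))}$ has coefficients in
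$\Z$, and by Proposition \ref{easy} they lie in $l^kR$. Because $l$ lies in the maximal
ideal of $R$, the integers prime to $l$ are units in $R$, and so $\Z\cap l^kR=l^k\Z$. Thus
statement (b) of Theorem \ref{t2} holds, and the $l$-adic class of $Z$ is zero.

This proves the first assertion of Theorem \ref{t3}, and (a) follows at once. For (b), let
$f\in\Z[t]$ be the product of the distinct irreducible factors of $\prod_jP_j(T,t)$. In
either theory, $\pi$ acts semisimply if and only if the correspondence $f(\pi)$ has zero
class on $T\times T$. Apply the first assertion to this cycle.

\section{Examples}

\subsection{Hypersurfaces}

\begin{example}
Let $p$ be odd, let $n\geq2$ be even, and let $X=\PP^{n+1}$ and $L=\mathcal O(d)$ with
$d\geq3$. Then $\tau=1$ and $C(L)=\Z_l/d\Z_l$, with $\pi$ acting as $q^{n/2}$. Consider the
integers $P_Y(q^{r(Y)n/2})$, where $Y$ runs over the smooth hypersurfaces of degree $d$ over
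the finite extensions of $\F_q$. Theorem \ref{t1} says that their greatest common divisor
is $d$, up to a power of $p$. For cubic surfaces, this agrees with the fact that the
integers $\det(1-w)$, for $w$ in the Weyl group of $E_6$, have greatest common divisor $3$.
\end{example}

\subsection{The integral hard Lefschetz theorem}

\begin{corollary}
Under the hypotheses of Theorem \ref{t1}, suppose that $H^{n+2}(X,\Z_l)$ is torsion-free.
Then $L\colon H^n(X,\Z_l)\to H^{n+2}(X,\Z_l(1))$ fails to be surjective if and only if there
is a nonzero $\alpha$ in the algebraic closure of $\F_l$ such that $P_Y(\alpha^{r(Y)})=0$
for all sections $Y$ of $(X,L)$.
\end{corollary}

\begin{proof}
Lift $\alpha$ to a unit in some $O$. By Theorem \ref{t1}, all the $P_Y(\alpha^{r(Y)})$ are
divisible by $\lambda$ if and only if $\alpha$ is an eigenvalue of $\pi$ on
$C(L)/lC(L)$. Such an eigenvalue exists if and only if $C(L)\neq0$.
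\end{proof}

\subsection{Surfaces}

Let $T$ be a surface over $\F_q$ with $p$ odd, and let $\rho$ be the rank of its
N\'eron--Severi group over $\F_q$. The kernel of $\pi-q$ on $H^2(T,\Q_l)$ has dimension
$\rho+b_l$, where $b_l$ is the corank of the $l$-primary part of the Brauer group of $T$
(Tate 1966, \S5). Apply Theorem \ref{mult} to $X=T\times\PP^1$, with $n=2$ and $\alpha=q$.

\begin{corollary}
Let $H$ be sufficiently ample on $T\times\PP^1$, and let $g_m$ be the greatest common divisor
of the integers $P_Y(q^{r(Y)})$ for $Y$ a section of $(T\times\PP^1,mH)$. For every
$l\neq p$,
\[
\lim_{k\to\infty}\frac{\ord_l(g_{l^k})}{k}=\rho+1+b_l .
\]
In particular, the $l$-adic Tate conjecture holds for $T$ if and only if the limit is
$\rho+1$.
\end{corollary}

\end{document}
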